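# Optimal sketch sizes and approximation factors for compressive clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compressive clustering, in which the $k$-means or $k$-medians centroids of a distribution on $\mathbb R^d$ are computed from $m$ random Fourier moments. Known guarantees that hold for all distributions at once require $m$ of order $k^2d$ and well-separated centroids, although experiments point to $m\approx kd$. We prove that $kd$ moments suffice, up to logarithmic factors. With a variable density of frequencies, no separation is needed. Moreover, $M$ times as many moments give a $k$-means risk within a factor $O(1+\log k/\log M)$ of the optimum, up to an additive error that affects $m$ only logarithmically. Lower bounds for arbitrary linear sketches show that this trade-off is sharp: when $d\asymp\log k$, a constant factor is possible with $k^{1+\gamma}$ moments for every $\gamma>0$, and impossible with $k^{1+o(1)}$. The main tool is a Poincaré inequality strengthened by Fourier samples, an idea taken from the theory of total variation minimization.

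## 1. Introduction

A large data set can be summarized by averaging a fixed family of functions over it. The resulting *sketch* is computed in one pass and is easily merged with other sketches. In compressive clustering the functions are complex exponentials. A distribution $\pi$ on the unit ball of $\mathbb R^d$ is replaced by the moments

$$\hat\pi(\omega_l)=\int \mathrm e^{\mathrm i\langle\omega_l,x\rangle}\,d\pi(x),\qquad l=1,\dots,m.$$

From these alone, one seeks a set $C$ of $k$ centroids with small risk

$$\mathcal R(\pi,C)=\int \operatorname{dist}(x,C)^p\,d\pi(x).\tag{1.1}$$

Here $p=2$ gives $k$-means and $p=1$ gives $k$-medians.

The central question is how large $m$ must be. The centroids have $kd$ parameters, so one hopes for $m\approx kd$. This paper determines what a sketch of that size can guarantee, and what is gained from a larger one.

### 1.1. Previous work

Keriven, Tremblay, Traonmilin & Gribonval [11] introduced compressive $k$-means and observed that a small multiple of $kd$ moments works in practice. The theory is due to Gribonval, Blanchard, Keriven & Traonmilin [5, 6]. Their guarantee is *uniform*, meaning that one draw of the frequencies works for every distribution. It requires separated centroids and, up to logarithmic factors,

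$$m\gtrsim k^2\cdot d.\tag{1.2}$$

They left open the gap between (1.2) and the experiments. The gap persists in the later analysis of Belhadji & Gribonval [3]. Vayer & Gribonval [20] studied the related problem of bounding Wasserstein distances by kernel norms.

Sizes nearly linear in $k$ are known in other settings. Poon, Keriven & Peyré [17] treat one fixed, well-separated mixture. Indyk & Price [9] use multiscale measurements to recover planar images in the earth mover's distance. Streaming sketches based on hashing [4] attain a factor $1+\varepsilon$ for $k$-medians on a finite grid, but they succeed with high probability for each fixed data set and are not uniform.

Our method comes from compressive imaging. Building on [12, 14, 16], Adcock, Dexter & Xu [1] analyse total variation (TV) minimization using two facts. First, differentiation commutes with Fourier sampling. Second, variable density samples strengthen the Poincaré inequality: for a sparsity level $s$ nearly proportional to $m$, and up to logarithms,

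$$\|x\|_{\ell^2}\lesssim\|Ax\|_{\ell^2}+\|x\|_{\mathrm{TV}}/\sqrt s.\tag{1.3}$$

We prove a version of (1.3) for measures in high dimension, with a transport norm in place of the TV semi-norm.

### 1.2. Contributions

Let $1/N$ be the additive accuracy, where $N\ge k,d$.

**1.** For Gaussian frequencies and separated mixtures, we prove the lower restricted isometry inequality with $m\gtrsim k\cdot d\cdot\log^5(N)$. This replaces $k^2$ by $k$ in (1.2).

**2.** With variable density sampling we remove the separation assumption. If $m\gtrsim M\cdot k\cdot d\cdot\log^{13}(N)$, then for every distribution the recovered centroids satisfy

$$\mathcal R(\pi,\hat C)\lesssim\Big(1+\frac{\log k}{\log M}\Big)^{p/2}\min_C\mathcal R(\pi,C)+\frac1N.$$

The bound is robust to noise, and the factor does not depend on $d$.

**3.** The same sketches recover the distribution itself in the Wasserstein distance. The error is proportional, up to logarithms, to the optimal $k$-medians risk.

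**4.** We show that $m\ge kd$ is necessary for continuous features. We also show that no linear sketch, with any decoder, improves on the trade-off in item 2 when $d\gtrsim\log k$ and $M$ exceeds a fixed power of $d\log N$. In particular, the conjectured size $kd$ does not give a constant factor for all distributions.

### 1.3. Computation

As in [6], our results concern the information contained in a sketch. The decoders solve nonconvex problems, and we give no efficient algorithm for them. We have not optimized the powers of $\log(N)$.

### 1.4. Outline

Section 2 fixes notation. Section 3 states the recovery guarantees and §4 the lower bounds. These are proved in §5 and §6 respectively.

## 2. Preliminaries

### 2.1. Notation

We write $a\lesssim b$ if $a\le Kb$ for an absolute constant $K$. In a hypothesis, $\gtrsim$ means that the constant is sufficiently large. Throughout, $p\in\{1,2\}$ and

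$$N\ge\max\{k,d,N_0\},\qquad L=\log N,$$

where $N_0$ is a large absolute constant.

Let $\mathbb B$ be the closed unit ball of $\mathbb R^d$ and $\mathcal P$ the set of probability measures on $\mathbb B$. Let $\mathcal P_k\subset\mathcal P$ consist of those with at most $k$ atoms and no other mass. Let $\mathcal C_k$ be the family of nonempty subsets of $\mathbb B$ with at most $k$ points. The optimal risk is

$$\mathcal R_k(\pi)=\min_{C\in\mathcal C_k}\mathcal R(\pi,C).$$

The letters $g$ and $Z$ denote standard Gaussian vectors in $\mathbb R^d$.

### 2.2. Kernel and transport norms

Let $\mu$ be a finite signed measure on $\mathbb B$. Its *kernel norm* at scale $\tau>0$ is given by

$$\|\mu\|_\tau^2=\iint \mathrm e^{-|x-x'|^2/2\tau^2}\,d\mu(x)\,d\mu(x')=\mathbb E\,|\hat\mu(g/\tau)|^2.$$

Let $\mathcal F$ be the set of smooth real functions $f$ with $f(0)=0$ and $|\partial_v^qf(x)|\le1$ for all $x\in\mathbb B$, $|v|=1$ and $1\le q\le p$. When $\mu(\mathbb B)=0$, the *transport norm* of $\mu$ is

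$$\|\mu\|_*=\sup_{f\in\mathcal F}\int f\,d\mu.$$

For $p=1$, $\|\pi-\pi'\|_*$ is the Wasserstein distance $W_1(\pi,\pi')$. For $p=2$ it is a variant of Zolotarev's metric [21]. If $\mu$ is a difference of two elements of $\mathcal P$, then $\|\mu\|_\tau\le2$ and $\|\mu\|_*\le2$.

### 2.3. Fourier sketches and recovery problem

Let $g_1,\dots,g_m$ be independent copies of $g$.

**Definition 2.1 (Single-scale sampling).** Fix $\tau\in[N^{-3},2]$ and set

$$A\mu=m^{-1/2}\big(\hat\mu(g_l/\tau)\big)_{l=1}^m.$$

**Definition 2.2 (Variable density sampling).** Draw $\tau_1,\dots,\tau_m$, independently of each other and of the $g_l$, with density proportional to $1/\tau$ on $[N^{-3},2]$. Set

$$A\mu=m^{-1/2}\big(\tau_l^p\,\hat\mu(g_l/\tau_l)\big)_{l=1}^m.$$

The second scheme gives each octave of frequencies about the same number of samples. When $d=2$, it is essentially the inverse square law used in [1, 12].

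We observe $y\in\mathbb C^m$ with $\|y-A\pi\|_{\ell^2}\le\eta$, and consider two decoders. *Risk minimization*, the analogue of TV minimization, solves

$$\min_{\pi'\in\mathcal P,\ C\in\mathcal C_k}\mathcal R(\pi',C)\quad\text{subject to}\quad\|A\pi'-y\|_{\ell^2}\le\eta.\tag{2.1}$$

*Moment matching*, the decoder of [6, 11], returns the support of a solution of

$$\min_{\pi'\in\mathcal P_k}\|A\pi'-y\|_{\ell^2}.\tag{2.2}$$

Both minima are attained, by compactness.

## 3. Main results on Fourier sketches

### 3.1. Single-scale sampling

We begin with separated mixtures, the model of [3, 6].

**Theorem 3.1 (Single-scale sampling).** *Let $A$ be as in Definition 2.1, and suppose that*

$$m\gtrsim k\cdot d\cdot\log^5(N),\qquad \Delta\gtrsim\tau\sqrt{\log(2k)}.$$

*With probability at least $1-1/N$, the inequality*

$$\|\pi-\pi'\|_\tau\lesssim\|A(\pi-\pi')\|_{\ell^2}\tag{3.1}$$

*holds for all $\pi,\pi'\in\mathcal P_k$ whose supports are each $\Delta$-separated.*

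The risk bounds of [6] are deduced from an inequality of this type, established there under (1.2).

### 3.2. Variable density sampling

The next result makes no assumption on the distributions or the centroids.

**Theorem 3.2 (Variable density sampling).** *Let $A$ be as in Definition 2.2, let $3\le M\le N$, and suppose that*

$$m\gtrsim M\cdot k\cdot d\cdot\log^{13}(N).\tag{3.2}$$

*Put $\alpha=(1+\log k/\log M)^{p/2}$. With probability at least $1-1/N$, all $\pi,\pi'\in\mathcal P$ and $C\in\mathcal C_k$ satisfy*

$$\mathcal R(\pi',C)\lesssim\alpha\,\mathcal R(\pi,C)+\sqrt{Mk}\,L^2\|A(\pi-\pi')\|_{\ell^2}+\frac1N\tag{3.3}$$

*and*

$$\|\pi-\pi'\|_*\lesssim\alpha L^2\,\mathcal R_k(\pi)+\sqrt{Mk}\,L^4\|A(\pi-\pi')\|_{\ell^2}+\frac1N.\tag{3.4}$$

**Corollary 3.3 (Recovery of the centroids).** *On the event of Theorem 3.2, let $\pi\in\mathcal P$ and $\|y-A\pi\|_{\ell^2}\le\eta$. Centroids $\hat C$ obtained from (2.1) satisfy*

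$$\mathcal R(\pi,\hat C)\lesssim\alpha\,\mathcal R_k(\pi)+\sqrt{Mk}\,L^2\eta+\frac1N.\tag{3.5}$$

*Centroids $\hat C$ obtained from (2.2) satisfy*

$$\mathcal R(\pi,\hat C)\lesssim\sqrt{Mk}\,L^2\Big(\min_{\pi'\in\mathcal P_k}\|A(\pi-\pi')\|_{\ell^2}+\eta\Big)+\frac1N.\tag{3.6}$$

### 3.3. Discussion

The parameter $M$ trades size against accuracy. With $M\asymp\log N$, the sketch has size $kd$ up to logarithms, and the $k$-means factor is $O(1+\log k/\log\log N)$. With $M\asymp k^\gamma$ and $0<\gamma\le1$, the factor is $O(1/\gamma)$.

For $p=1$, the bound (3.4) says that *every* distribution consistent with the sketch is close to $\pi$ in $W_1$, provided $\pi$ is well clustered. No minimization is needed for this.

The noise term covers sampling error. If $y$ is the sketch of $n$ independent samples from $\pi$, then $\mathbb E\|y-A\pi\|_{\ell^2}^2\le16/n$. The resulting contribution to (3.5) is of order $\sqrt{Mk/n}\,\log^2(N)$.

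## 4. Choice of sketch size

A *linear sketch of size $m$* is a map $\pi\mapsto(\int\phi_l\,d\pi)_{l=1}^m$, where the features $\phi_l:\mathbb B\to\mathbb R$ are bounded and Borel. A Fourier sketch with $m$ frequencies has size $2m$. A *decoder* is any map from $\mathbb R^m$ to sets $\hat C\subset\mathbb R^d$ of at most $k$ points. The pair has *factor* $\alpha\ge1$ and *accuracy* $\varepsilon$ if

$$\mathcal R(\pi,\hat C)\le\alpha\,\mathcal R_k(\pi)+\vareps\qquad\text{for all }\pi\in\mathcal P.$$

### 4.1. The smallest size

**Proposition 4.1.** *Suppose the features are continuous and $m<kd$. Then every decoder has accuracy $\varepsilon\ge k^{-1}(8k)^{-p}$, whatever its factor.*

Thus (3.2), with $M=3$, is optimal up to logarithms.

### 4.2. Optimality of the approximation factor

**Theorem 4.2 (Lower bound for all linear sketches).** *There is an absolute constant $c_0>0$ with the following property. Let $k\ge1/c_0$, $d\ge25\log k$ and $k\le m\le k^{1+c_0}$. For every linear sketch of size $m$ and every decoder, there is a $\pi\in\mathcal P$ with*

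$$\mathcal R(\pi,\hat C)\ge\frac1{128},\qquad \mathcal R_k(\pi)\lesssim\left(\frac{\log\big((m/k)\log k\big)}{\log k}\right)^{p/2}.$$

**Corollary 4.3 (Optimal trade-off).** *Let $k\ge1/c_0$, $d\ge25\log k$, $0<\varepsilon\le1/256$ and $N\gtrsim1/\varepsilon$. Suppose that $m\ge k\,(d\log^{13}N)^2$. Then the best factor attainable with accuracy $\varepsilon$ by a linear sketch of size $m$ is, up to absolute constants,*

$$\Big(1+\frac{\log k}{\log(m/k)}\Big)^{p/2}.$$

*It is attained by variable density Fourier sampling with the decoder (2.1).*

For example, if $d\ge25\log k$ and both $d$ and $\log(1/\varepsilon)$ are polylogarithmic in $k$, then a sketch of size $k\cdot\operatorname{polylog}(k)$ can achieve the $k$-means factor $O(\log k/\log\log k)$ and no better. For much larger $d$, the corollary leaves the best factor undetermined between the sizes $kd$ and roughly $kd^2$.

## 5. Proofs Part I: Theorems 3.1 and 3.2

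### 5.1. Overview

In §5.2 we prove a sampling inequality on a convex hull of modulated Gaussian monomials. Theorem 3.1 follows in §5.3. In §5.4 we use a commuting property to turn that inequality into our analogue of (1.3), which bounds kernel norms by the data plus a small multiple of the transport norm.

It then remains to bound the risk and the transport norm by kernel norms. We do this in §5.5–§5.6, using test functions that are localized near the centroids. Section 5.7 combines the estimates.

### 5.2. A sampling inequality

Let $\tau$ have any law on $[N^{-3},2]$ and be independent of $g$. Let $\mathbb P$ be the law of $(\tau,g)$, and let $\mathbb P_m$ be the empirical measure of $m$ independent copies. Write $\|\cdot\|$ and $\|\cdot\|_m$ for the norms of $L^2(\mathbb P)$ and $L^2(\mathbb P_m)$.

Let $\mathcal D$ be the set of functions

$$a(\tau,g)=\zeta\,\tau^s\langle g,v\rangle^q\,\mathrm e^{\mathrm i\langle g,x\rangle/\tau},$$

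where $\zeta\in\mathbb C$, $|\zeta|=|v|=1$, $x\in\mathbb B$ and $(q,s)\in\{(0,0),(1,0),(1,1),(2,0)\}$. Let $\mathcal K$ be the closed convex hull of $\mathcal D$ in $L^2(\mathbb P+\mathbb P_m)$, and put

$$\rho=\sqrt{dL^5/m}.$$

**Lemma 5.1.** *With probability at least $1-1/N$, every $u\in\mathcal K$ satisfies*

$$\|u\|\lesssim\|u\|_m+\rho+N^{-3}.$$

Inequalities of this kind are known for bounded orthonormal systems [7, 8, 18]. The proof below uses Maurey's empirical method and counts level sets, as in [8, 19]. Some extra care is needed because $\mathcal D$ is unbounded.

*Proof.* We use three events, each of probability at least $1-1/(3N)$.

*Step 1: discretization.* The map $(\zeta,v,x)\mapsto a(\tau,g)$ has Lipschitz constant $\lesssim N^3(1+|g|)^3$. Taking $N^{-9}$-nets in these variables gives a set $\mathcal D_0\subset\mathcal D$ with $\log|\mathcal D_0|\lesssim dL$. It approximates each element of $\mathcal D$ with pointwise error $\lesssim N^{-6}(1+|g|)^3$.

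We have $\mathbb E(1+|g|)^6\lesssim N^3$. By Markov's inequality, on a first event the empirical mean of $(1+|g|)^6$ is $\lesssim N^4$. The approximation error is then $\lesssim N^{-4}$ in both norms. It therefore suffices to treat $u\in\operatorname{conv}\mathcal D_0$.

*Step 2: truncation.* Put $\Theta=64L$. Write each $a\in\mathcal D_0$ as $a^\flat+a^\sharp$, where $a^\flat=a\,\mathbf 1[\langle g,v\rangle^2\le\Theta]$. Then

$$|a^\flat|\le\Theta,\qquad |a^\sharp|\le S:=\langle g,v\rangle^2\,\mathbf 1[\langle g,v\rangle^2>\Theta].$$

The Gaussian tail bound gives $\mathbb E\,\mathrm e^{S/4}\le1+3N^{-16}$, and hence $\|a^\sharp\|\lesssim N^{-8}$. Apply the exponential Markov inequality to the sum of $m$ copies of $S$, and take a union bound over $\mathcal D_0$. On a second event,

$$\int|a^\sharp|\,d\mathbb P_m\lesssim dL/m+N^{-16}\qquad\text{for all }a\in\mathcal D_0.\tag{5.1}$$

Splitting a convex combination term by term gives $u=u^\flat+u^\sharp$, and these bounds pass to $u^\flat$ and $u^\sharp$.

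*Step 3: level sets.* Let $\theta$ range over the $O(L)$ powers of two in $[N^{-3},\Theta]$. Let $\mathcal V_\theta$ be the set of averages of $t=\lceil32\Theta^2L/\theta^2\rceil$ functions $a^\flat$, repetitions allowed. Then $\log|\mathcal V_\theta|\lesssim dL^4/\theta^2$.

For a fixed set $E$, Chernoff's bound gives $\mathbb P(E)\le2\mathbb P_m(E)+8\lambda/m$ with probability at least $1-\mathrm e^{-\lambda}$. So, on a third event, all $\theta$ and all $\tilde u\in\mathcal V_\theta$ satisfy

$$\mathbb P(|\tilde u|>3\theta)\lesssim\mathbb P_m(|\tilde u|>3\theta)+\frac{dL^4}{m\theta^2}.\tag{5.2}$$

Now fix $u$. Draw $t$ functions $a^\flat$ independently, according to the convex weights of $u$. By Hoeffding's inequality, at any given point their average differs from $u^\flat$ by more than $\theta$ with probability at most $4N^{-8}$. Hence some $\tilde u\in\mathcal V_\theta$ satisfies

$$(\mathbb P+\mathbb P_m)\big(|\tilde u-u^\flat|>\theta\big)\le8N^{-8}.$$

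Combining this with (5.2) gives

$$\mathbb P(|u^\flat|>4\theta)\lesssim\mathbb P_m(|u|>\theta)+\frac1\theta\int|u^\sharp|\,d\mathbb P_m+\frac{dL^4}{m\theta^2}+N^{-8}.$$

Multiply by $\theta^2$, sum over $\theta$ and use (5.1). This yields

$$\|u^\flat\|^2\lesssim\|u\|_m^2+dL^5/m+N^{-6}.$$

Since $\|u^\sharp\|\lesssim N^{-8}$, the lemma follows. ∎

### 5.3. Separated mixtures

We use the decomposition into dipoles from [6].

*Proof of Theorem 3.1.* Apply Lemma 5.1 with $\tau$ constant, and let $\mu=\pi-\pi'$. Pair an atom of $\pi$ with an atom of $\pi'$ if their distance is less than $\Delta/2$. By separation, each atom lies in at most one pair. Thus $\mu$ is a sum of at most $2k$ measures

$$\mu_j=a_j\delta_{x_j}-b_j\delta_{x_j'},\qquad a_j,b_j\ge0.$$

For an unpaired atom, one weight is zero and $x_j=x_j'$. Points with different indices are at least $\Delta/2$ apart. Moreover,

$$\|\mu_j\|_\tau^2=(a_j-b_j)^2+2a_jb_j\big(1-\mathrm e^{-|x_j-x_j'|^2/2\tau^2}\big).$$

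Let $u_j(g)=\hat\mu_j(g/\tau)$. We claim that $u_j$ is an integral of elements of $\mathcal D$ against a positive measure of mass $\lesssim\|\mu_j\|_\tau$. The elements used have $q\le1$, $s=0$, and $x$ within distance $\tau$ of $\{x_j,x_j'\}$.

- If $|x_j-x_j'|>\tau$, use the two exponentials themselves. The mass is $a_j+b_j\lesssim\|\mu_j\|_\tau$.
- Otherwise, split off $\min(a_j,b_j)(\delta_{x_j}-\delta_{x_j'})$ and write its transform as the integral of a derivative along the segment. The mass is $|a_j-b_j|+\min(a_j,b_j)|x_j-x_j'|/\tau\lesssim\|\mu_j\|_\tau$.

Two such elements, whose locations differ by $\tau z$, have inner product at most $(1+|z|^2)\mathrm e^{-|z|^2/2}$ in modulus. For different indices, $|z|\ge\Delta/(2\tau)-2$. The assumption on $\Delta$ therefore gives

$$|\langle u_i,u_j\rangle|\le\frac1{4k}\|\mu_i\|_\tau\|\mu_j\|_\tau,\qquad i\ne j.$$

It follows that $\|\mu\|_\tau^2\ge\frac12\sum_j\|\mu_j\|_\tau^2$. By Cauchy–Schwarz, $\sum_ju_j\in\lambda\mathcal K$ for some $\lambda\lesssim\sqrt k\,\|\mu\|_\tau$. Lemma 5.1 now gives

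$$\|\mu\|_\tau\lesssim\|A\mu\|_{\ell^2}+(\rho+N^{-3})\sqrt k\,\|\mu\|_\tau.$$

The assumptions on $m$ and $N$ allow us to absorb the last term. ∎

### 5.4. A Poincaré inequality for variable density sampling

For the rest of §5, $\tau$ has the law in Definition 2.2 and $\mu=\pi-\pi'$ with $\pi,\pi'\in\mathcal P$. Define

$$u_\mu(\tau,g)=\tau^p\hat\mu(g/\tau),\qquad X(\mu)=\int_0^2\tau^{p-1}\|\mu\|_\tau\,d\tau.$$

**Lemma 5.2 (Commuting property).** *We have $u_\mu\in\|\mu\|_*\,\mathcal K$.*

*Proof.* Let $\psi\in L^2(\mathbb P+\mathbb P_m)$, and put $S=\sup_{a\in\mathcal D}\operatorname{Re}\langle a,\psi\rangle$. Consider the smooth function

$$f(x)=\operatorname{Re}\int\bar\psi\;\tau^p\big(\mathrm e^{\mathrm i\langle g,x\rangle/\tau}-1\big)\,d(\mathbb P+\mathbb P_m).$$

Differentiating in the direction $v$ multiplies each exponential by $\mathrm i\langle g,v\rangle/\tau$. So for $x\in\mathbb B$ and $1\le q\le p$, we have $\partial_v^qf(x)=\operatorname{Re}\langle a,\psi\rangle$ for some $a\in\mathcal D$. Since $\mathcal D=-\mathcal D$, this gives $|\partial_v^qf|\le S$ on $\mathbb B$. Using $\mu(\mathbb B)=0$, we obtain

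$$\operatorname{Re}\langle u_\mu,\psi\rangle=\int f\,d\mu\le S\|\mu\|_*.$$

The Hahn–Banach theorem completes the proof. ∎

**Lemma 5.3 (Poincaré inequality for sketches).** *On the event of Lemma 5.1, every such $\mu$ satisfies*

$$X(\mu)\lesssim L\big(\|A\mu\|_{\ell^2}+\rho\|\mu\|_*+N^{-3}\big).$$

*Proof.* We have $\|u_\mu\|_m=\|A\mu\|_{\ell^2}$, and $\|u_\mu\|^2$ is the mean of $\tau^{2p}\|\mu\|_\tau^2$ over $\tau$. By Cauchy–Schwarz, the range $\tau\ge N^{-3}$ contributes $\lesssim L\|u_\mu\|$ to $X(\mu)$. The remaining range contributes at most $2N^{-3}$. Now apply Lemmas 5.1 and 5.2, together with $\|\mu\|_*\le2$. ∎

### 5.5. Localized test functions

Fix $C\in\mathcal C_k$ and write $r(x)=\operatorname{dist}(x,C)$. For $0<\sigma\le1$, let $\varphi_x$ be the density of $x+\sigma Z$, and put

$$w=M\max_{c\in C}\varphi_c.$$

Fix a smooth function $H:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For a Borel function $D$ of polynomial growth, define

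$$b_\sigma[D](x)=\int\varphi_x(z)\,H\!\left(\frac{\varphi_x(z)}{w(z)}\right)D(z)\,dz.$$

This is a Gaussian average of $D$ that discards the points much more likely to come from $x$ than from a centroid. The cutoff is related to the Gaussian filters used in near neighbour search [2].

The function $t\mapsto\mathrm e^{t/2}H(\mathrm e^t)$ is Schwartz. Write it as $\int h(\xi)\mathrm e^{\mathrm i\xi t}\,d\xi$, with $h$ Schwartz, and set

$$\Psi_\sigma(\mu)=\int|h(\xi)|\,\|\mu\|_{\sigma/\sqrt{1/4+\xi^2}}\,d\xi.$$

Substituting $\tau=\sigma/\sqrt{1/4+\xi^2}\le2$ for each fixed $\xi$ shows that

$$\int_0^1\sigma^{p-1}\Psi_\sigma(\mu)\,d\sigma\lesssim X(\mu).\tag{5.3}$$

**Lemma 5.4 (Localization).** *We have*

$$\Big|\int b_\sigma[D]\,d\mu\Big|\le\Big(M\sum_{c\in C}\mathbb E\,D(c+\sigma Z)^2\Big)^{1/2}\Psi_\sigma(\mu).\tag{5.4}$$

*Moreover, for every $x$,*

$$\Pr\big[\varphi_x(x+\sigma Z)>w(x+\sigma Z)\big]\lesssim\min\Big\{1,\frac{r(x)}{\sigma\sqrt{\log M}}\Big\}^4.\tag{5.5}$$

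*Proof.* By the definition of $h$,

$$\varphi_xH(\varphi_x/w)=\int h(\xi)\,\varphi_x^{1/2+\mathrm i\xi}\,w^{1/2-\mathrm i\xi}\,d\xi.$$

A Gaussian integration gives

$$\int\varphi_x^{1/2+\mathrm i\xi}\,\varphi_{x'}^{1/2-\mathrm i\xi}\,dz=\exp\Big(-\big(\tfrac14+\xi^2\big)\frac{|x-x'|^2}{2\sigma^2}\Big).$$

Hence the function $\int\varphi_x^{1/2+\mathrm i\xi}\,d\mu(x)$ has $L^2(\mathbb R^d)$-norm equal to $\|\mu\|_{\sigma/\sqrt{1/4+\xi^2}}$. Apply Cauchy–Schwarz in $z$ and use $w\le M\sum_c\varphi_c$. This proves (5.4).

For (5.5), let $c$ be a centroid nearest to $x$. Put $t=r(x)/\sigma$ and $\lambda=\log M\ge1$. At the point $x+\sigma Z$, the quantity $\log(\varphi_x/\varphi_c)$ has the law of $t^2/2+tZ_1$. If $t\le\sqrt\lambda$, the probability in (5.5) is therefore at most

$$\Pr[tZ_1>\lambda/2]\le48t^4/\lambda^4\le48(t/\sqrt\lambda)^4.$$

For larger $t$ the bound is trivial. ∎

### 5.6. Bounds for the risk and the transport norm

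Abbreviate $R=\mathcal R(\pi,C)$ and $R'=\mathcal R(\pi',C)$.

**Lemma 5.5.** *We have $R'\lesssim\alpha R+\sqrt{Mk}\,L\,X(\mu)$.*

*Proof.* Let $b_\sigma=b_\sigma[1]$, which takes values in $[0,1]$, and define

$$F(x)=\int_0^1\sigma^{p-1}\big(1-b_\sigma(x)\big)\,d\sigma.$$

The probability in (5.5) is an upper bound for $1-b_\sigma(x)$. Integrating in $\sigma$ gives

$$F(x)\lesssim r(x)^p/(\log M)^{p/2}.$$

In the other direction, $H$ vanishes unless $\varphi_x\le2w$, so

$$b_\sigma(x)\le\int\sqrt{2w\varphi_x}\,dz\le k\sqrt{2M}\,\mathrm e^{-r(x)^2/8\sigma^2}.$$

Let $t_1^2=8\log(2k\sqrt{2M})$. Then $b_\sigma(x)\le1/2$ whenever $\sigma\le r(x)/t_1$. On $\mathbb B$ we have $r(x)\le2\le t_1$, so these scales lie in $(0,1]$. Hence

$$F(x)\gtrsim r(x)^p/t_1^p,\qquad x\in\mathbb B.$$

Since $\mu(\mathbb B)=0$, (5.3) and (5.4) give $|\int F\,d\mu|\lesssim\sqrt{Mk}\,X(\mu)$. Consequently,

$$R'\lesssim t_1^p\int F\,d\pi'\lesssim\frac{t_1^p}{(\log M)^{p/2}}\,R+t_1^p\sqrt{Mk}\,X(\mu).$$

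Finally, $t_1^2\lesssim\log(kM)\lesssim L$, which gives the claim. ∎

The next proof extends a function from $C$ by a randomized nearest-point map, in the spirit of [10, 13].

**Lemma 5.6.** *We have $\|\mu\|_*\lesssim L^2(R+R')+\sqrt k\,L\,X(\mu)+LN^{-3}$.*

*Proof.* Let $f\in\mathcal F$, and let $P_xf$ be its Taylor polynomial of degree $p-1$ at $x$. Let $c(z)$ be a centroid nearest to $z$, with ties broken in a fixed order. Define

$$T(z)=P_{c(z)}f(z),\qquad U_\sigma(z)=\mathbb E\,T(z+\sigma Z).$$

*Step 1: approximation at one scale.* Fix $x\in\mathbb B$ and $\sigma>0$. Put $r=r(x)$, $z=x+\sigma Z$ and $c=c(z)$.

Let $Y$ be the maximum of $|\langle Z,v\rangle|$ over the unit vectors $v$ along the nonzero vectors among $x-c'$ and $\nabla f(c')-\nabla f(x)$, $c'\in C$. Set $Y=0$ if there are none. There are at most $2k$ such vectors, so $\mathbb EY^4\lesssim L^2$.

The point $z$ is at least as close to $c$ as to $c(x)$. Expanding the squares gives

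$$|x-c|^2-r^2\le2\sigma Y(|x-c|+r),\qquad\text{and so}\qquad|x-c|\le r+2\sigma Y.$$

For $p=1$, we have $|T(z)-P_xf(z)|\le|x-c|$. For $p=2$,

$$T(z)-P_xf(z)=\big(P_cf(x)-f(x)\big)+\sigma\langle\nabla f(c)-\nabla f(x),Z\rangle,$$

which is at most $|x-c|^2/2+\sigma Y|x-c|$ in modulus. In both cases the difference is at most $(r+2\sigma Y)^p$. Therefore

$$\Big(\mathbb E\,\big|(T-P_xf)(x+\sigma Z)\big|^2\Big)^{1/2}\lesssim(r+\sigma\sqrt L)^p.\tag{5.6}$$

Since $P_xf$ is affine, this implies

$$|U_\sigma(x)-f(x)|\lesssim(r+\sigma\sqrt L)^p.\tag{5.7}$$

*Step 2: telescoping.* Set

$$D_\sigma=\begin{cases}T,&1/2<\sigma\le1,\\ T-U_{\sqrt3\sigma},&0<\sigma\le1/2.\end{cases}$$

We claim that

$$\big(\mathbb E\,D_\sigma(x+\sigma Z)^2\big)^{1/2}\lesssim(r+\sigma\sqrt L)^p.\tag{5.8}$$

For $\sigma>1/2$, use (5.6) and the bounds $|f(x)|,|\nabla f(x)|\le1$. For $\sigma\le1/2$, subtracting the affine function $P_xf$ from $T$ leaves $D_\sigma$ unchanged. The claim then follows from Jensen's inequality and (5.6) at the scales $\sigma$ and $2\sigma$.

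Let $\theta\in(1/2,1]$, $\sigma_j=2^{-j}\theta$ and $J=\lceil3\log_2N\rceil$. For $j\ge1$ we have $\mathbb E\,D_{\sigma_j}(x+\sigma_jZ)=U_{\sigma_j}(x)-U_{\sigma_{j-1}}(x)$. Thus

$$U_{\sigma_J}(x)=\sum_{j=0}^J\mathbb E\,D_{\sigma_j}(x+\sigma_jZ).\tag{5.9}$$

*Step 3: localization.* Apply Lemma 5.4 with $M=3$. By Cauchy–Schwarz, (5.5) and (5.8),

$$\big|\mathbb E\,D_\sigma(x+\sigma Z)-b_\sigma[D_\sigma](x)\big|\lesssim\min\{1,r/\sigma\}^2(r+\sigma\sqrt L)^p\lesssim Lr^p.$$

Together with (5.7) and (5.9), this gives

$$\Big|f(x)-\sum_{j=0}^Jb_{\sigma_j}[D_{\sigma_j}](x)\Big|\lesssim L^2r(x)^p+LN^{-3},\qquad x\in\mathbb B.$$

Integrate against $\mu$. By (5.4), and by (5.8) at the centroids, where $r=0$,

$$\int f\,d\mu\lesssim L^2(R+R')+LN^{-3}+\sqrt k\,L\sum_{j=0}^J\sigma_j^p\,\Psi_{\sigma_j}(\mu).$$

Average over $\theta\in(1/2,1]$ with density proportional to $1/\theta$. By (5.3), the average of the last sum is $\lesssim X(\mu)$. Taking the supremum over $f$ finishes the proof. ∎

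### 5.7. Final arguments

*Proof of Theorem 3.2.* We work on the event of Lemma 5.1. Put $Q=\sqrt{Mk}\,L\,X(\mu)$, which is finite. Lemmas 5.5 and 5.6 give

$$R'\lesssim\alpha R+Q,\qquad\|\mu\|_*\lesssim L^2(\alpha R+Q)+LN^{-3}.\tag{5.10}$$

Substituting the second bound into Lemma 5.3, we get

$$Q\lesssim\sqrt{Mk}\,L^2\big(\|A\mu\|_{\ell^2}+N^{-3}\big)+\sqrt{Mk}\,L^4\rho\,\big(\alpha R+Q+N^{-3}\big).$$

Condition (3.2) makes $\sqrt{Mk}\,L^4\rho$ smaller than any prescribed absolute constant. We may therefore absorb $Q$. Since $\sqrt{Mk}\le N$, this leaves

$$Q\lesssim\alpha R+\sqrt{Mk}\,L^2\|A\mu\|_{\ell^2}+L^2N^{-2}.$$

Insert this into (5.10) and use $L^4N^{-2}\lesssim1/N$. We obtain (3.3), and also (3.4) on choosing $C$ optimal for $\pi$. ∎

*Proof of Corollary 3.3.* Let $(\hat\pi,\hat C)$ solve (2.1). Since $\pi$ is feasible,

$$\mathcal R(\hat\pi,\hat C)\le\mathcal R_k(\pi),\qquad\|A(\hat\pi-\pi)\|_{\ell^2}\le2\eta.$$

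Applying (3.3) with $(\hat\pi,\pi)$ in place of $(\pi,\pi')$ gives (3.5).

If $\hat\pi$ solves (2.2) and has support $\hat C$, then

$$\mathcal R(\hat\pi,\hat C)=0,\qquad\|A(\hat\pi-\pi)\|_{\ell^2}\le\min_{\pi'\in\mathcal P_k}\|A(\pi-\pi')\|_{\ell^2}+2\eta.$$

The same application of (3.3) gives (3.6). ∎

## 6. Proofs Part II: The lower bounds

*Proof of Proposition 4.1.* Let $r=1/(8k)$ and $z_j=(j/(2k),0,\dots,0)$ for $j=1,\dots,k$. For $u\in(\mathbb R^d)^k$ with $\max_j|u_j|=r$, put

$$\pi_u=\frac1k\sum_j\delta_{z_j+u_j}.$$

These $u$ form a sphere of dimension $kd-1\ge m$. By the Borsuk–Ulam theorem, $\pi_u$ and $\pi_{-u}$ have the same sketch for some $u$.

Choose $i$ with $|u_i|=r$. The $k$ points $z_j+u_j$ and the point $z_i-u_i$ are pairwise at least $2r$ apart. One of these $k+1$ points is therefore at distance at least $r$ from the decoder's output. So $\pi_u$ or $\pi_{-u}$ has risk at least $r^p/k$, although both have optimal risk zero. ∎

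For Theorem 4.2, we show that a small space of features can hardly distinguish $k$ noisy clusters from the uniform distribution on a cube. The noise operator is used in a similar way in lower bounds for locality-sensitive hashing [15].

*Proof of Theorem 4.2.* Let $n=\lceil24\log k\rceil\le d$. Let $\gamma$ be the uniform measure on the cube $\{\pm n^{-1/2}\}^n\subset\mathbb B$. Put

$$\beta=\frac{100}n\log\Big(\frac mk\log^2k\Big).$$

If $c_0$ is small enough, then $1/\log k\lesssim\beta\le1/128$.

Let $\mathcal N(c,\cdot)$ be the law of the point $x$ obtained from $c$ by flipping each sign independently with probability $\beta$. Then $\mathbb E|x-c|^2=4\beta$. The associated operator $\mathcal N$ on $L^2(\gamma)$ multiplies the Walsh function indexed by $S\subset\{1,\dots,n\}$ by $(1-2\beta)^{|S|}$.

*Step 1: a trace bound.* Let $V\subset L^2(\gamma)$ be the span of the constant function and the features. Choose an orthonormal basis $1,v_1,\dots,v_{m'}$ of $V$, where $m'\le m$.

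There are at most $(400\mathrm e)^{n/400}\le\sqrt k$ sets with $|S|\le n/400$. For each $S$, Bessel's inequality gives $\sum_i\hat v_i(S)^2\le1$. The sum of these quantities over all $S$ is $m'$. Hence

$$\sum_i\|\mathcal Nv_i\|_{L^2(\gamma)}^2\le\sqrt k+m\,\mathrm e^{-\beta n/100}\le\frac{2k}{\log^2k}.\tag{6.1}$$

*Step 2: two sets of centroids.* Let $C=(c_1,\dots,c_k)$ be drawn independently from $\gamma$, and define

$$\nu_C=\frac1k\sum_j\mathcal N(c_j,\cdot),\qquad\psi_C=1+\sum_i\Big(\int v_i\,d\nu_C\Big)v_i.$$

Then $\int\phi\,d\nu_C=\int\phi\,\psi_C\,d\gamma$ for every $\phi\in V$. The coefficient $\int v_i\,d\nu_C$ has mean zero and variance $\|\mathcal Nv_i\|_{L^2(\gamma)}^2/k$.

Let $C'$ be an independent copy of $C$, and put $\psi=\psi_{C'}-\psi_C$. By (6.1), $\mathbb E\|\psi\|_{L^2(\gamma)}^2\le4/\log^2k$. Therefore

$$\|\psi\|_{L^2(\gamma)}\le3/\log k\tag{6.2}$$

with probability at least $5/9$.

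By Hoeffding's inequality, two independent points of the cube are within distance $1$ with probability at most $\mathrm e^{-n/8}\le k^{-3}$. So the $2k$ points of $C$ and $C'$ are pairwise more than $1$ apart with probability at least $1-2/k$. Fix $C$ and $C'$ satisfying both this and (6.2).

*Step 3: two distributions with the same sketch.* Since $\psi$ has mean zero, its positive and negative parts have the same integral $a$. By (6.2), $a\le3/(2\log k)\le1$. Define

$$\pi=\frac{\nu_C+\psi_+\gamma}{1+a},\qquad\pi'=\frac{\nu_{C'}+\psi_-\gamma}{1+a}.$$

These are probability measures. For $\phi\in V$ we have $\int\phi\,d(\nu_{C'}-\nu_C)=\int\phi\,\psi\,d\gamma$, so they have the same sketch. Using $C$ and $C'$ as centroids shows that

$$\mathcal R_k(\pi),\ \mathcal R_k(\pi')\le(4\beta)^{p/2}+4a\lesssim\beta^{p/2}.$$

This is the claimed bound on the optimal risk.

The decoder returns the same set $\hat C$ for $\pi$ and $\pi'$. Each point of $\hat C$ lies within distance $1/2$ of at most one of the $2k$ chosen points. Thus one of the two tuples, say $C$, has at least $k/2$ points at distance more than $1/2$ from $\hat C$.

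For each such point $c_j$, Markov's inequality shows that $\mathcal N(c_j,\cdot)$ gives mass at least $1-64\beta\ge1/2$ to the ball of radius $1/4$ about $c_j$. Hence

$$\mathcal R(\pi,\hat C)\ge\frac1{1+a}\cdot\frac12\cdot\frac12\cdot4^{-p}\ge\frac1{128}.\qquad∎$$

*Proof of Corollary 4.3.* For the upper bound, use $\lfloor m/2\rfloor$ frequencies and take

$$M=\min\{N,\ c_1\sqrt{m/k}\},$$

where $c_1$ is a small absolute constant. The hypothesis on $m$ gives $M\ge3$ and (3.2). Also $\log M\gtrsim\min\{\log N,\log(m/k)\}$, and $N\ge k$. So (3.5), with $\eta=0$, yields the stated factor and accuracy.

For the lower bound, there is nothing to prove if $m>k^{1+c_0}$, because every factor is at least $1$. Otherwise, Theorem 4.2 provides a $\pi$ with

$$\alpha\,\mathcal R_k(\pi)\ge\frac1{128}-\varepsilon\ge\frac1{256}.$$

Since $m/k\ge\log k$, its optimal risk is $\lesssim(\log(m/k)/\log k)^{p/2}$. The claim follows. ∎

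## References

[1] B. Adcock, N. Dexter and Q. Xu, *Improved recovery guarantees and sampling strategies for TV minimization in compressive imaging*, arXiv:2009.08555 (2020).

[2] A. Andoni, T. Laarhoven, I. Razenshteyn and E. Waingarten, *Optimal hashing-based time-space trade-offs for approximate near neighbors*, Proc. SODA (2017).

[3] A. Belhadji and R. Gribonval, *Revisiting RIP guarantees for sketching operators on mixture models*, J. Mach. Learn. Res. 25 (2024).

[4] V. Braverman, G. Frahling, H. Lang, C. Sohler and L. F. Yang, *Clustering high dimensional dynamic data streams*, Proc. ICML (2017).

[5] R. Gribonval, G. Blanchard, N. Keriven and Y. Traonmilin, *Compressive statistical learning with random feature moments*, Math. Stat. Learn. 3 (2021).

[6] R. Gribonval, G. Blanchard, N. Keriven and Y. Traonmilin, *Statistical learning guarantees for compressive clustering and compressive mixture modeling*, Math. Stat. Learn. 3 (2021).

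[7] O. Guédon, S. Mendelson, A. Pajor and N. Tomczak-Jaegermann, *Majorizing measures and proportional subsets of bounded orthonormal systems*, Rev. Mat. Iberoam. 24 (2008).

[8] I. Haviv and O. Regev, *The restricted isometry property of subsampled Fourier matrices*, Proc. SODA (2016).

[9] P. Indyk and E. Price, *K-median clustering, model-based compressive sensing, and sparse recovery for earth mover distance*, Proc. STOC (2011).

[10] W. B. Johnson and J. Lindenstrauss, *Extensions of Lipschitz mappings into a Hilbert space*, Contemp. Math. 26 (1984).

[11] N. Keriven, N. Tremblay, Y. Traonmilin and R. Gribonval, *Compressive K-means*, Proc. ICASSP (2017).

[12] F. Krahmer and R. Ward, *Stable and robust sampling strategies for compressive imaging*, IEEE Trans. Image Process. 23 (2014).

[13] J. R. Lee and A. Naor, *Extending Lipschitz functions via random metric partitions*, Invent. Math. 160 (2005).

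[14] D. Needell and R. Ward, *Stable image reconstruction using total variation minimization*, SIAM J. Imaging Sci. 6 (2013).

[15] R. O'Donnell, Y. Wu and Y. Zhou, *Optimal lower bounds for locality-sensitive hashing (except when q is tiny)*, ACM Trans. Comput. Theory 6 (2014).

[16] C. Poon, *On the role of total variation in compressed sensing*, SIAM J. Imaging Sci. 8 (2015).

[17] C. Poon, N. Keriven and G. Peyré, *The geometry of off-the-grid compressed sensing*, Found. Comput. Math. 23 (2023).

[18] M. Rudelson and R. Vershynin, *On sparse reconstruction from Fourier and Gaussian measurements*, Comm. Pure Appl. Math. 61 (2008).

[19] R. E. Schapire, Y. Freund, P. Bartlett and W. S. Lee, *Boosting the margin: a new explanation for the effectiveness of voting methods*, Ann. Statist. 26 (1998).

[20] T. Vayer and R. Gribonval, *Controlling Wasserstein distances by kernel norms with application to compressive statistical learning*, J. Mach. Learn. Res. 24 (2023).

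[21] V. M. Zolotarev, *Probability metrics*, Theory Probab. Appl. 28 (1983).
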